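\documentclass[11pt,draftclsnofoot,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{Violating the Ingleton Inequality with Nilpotent Groups of Least Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Four subgroups of a finite group define an entropy vector, which may violate the Ingleton inequality obeyed by all linear network codes. Mao and Hassibi found such violations in $PGL(2,p)$, and later work found them in solvable and supersolvable groups. Whether a nilpotent group, or a group of odd order, can violate the inequality has remained open. We show that both can, and that the least nilpotency class of a violating group is exactly $4$. A dimension count over the Witt vectors proves the inequality for all finite nilpotent groups of class at most $3$. In the other direction, a wreath product turns any two non-permuting subgroups of a finite group into a violation. From it we extract, for every prime $p$, an explicit violating $p$-group of class at most $3p-2$. This is optimal for $p=2$, and within a factor of $3$ of optimal for all $p$.
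\end{abstract}

\section{Introduction}
Given jointly distributed discrete random variables $X_1,\dots,X_n$, write $h_\alpha$ for the joint entropy of those indexed by a nonempty set $\alpha\subseteq\{1,\dots,n\}$. The vectors $(h_\alpha)$ that arise in this way form the entropy region $\Gamma_n^*$. Its closure governs the capacity of wired networks, but is unknown for $n\geq4$. Linear codes reach only a part of this region, and they fall short of capacity on some networks \cite{DFZ}. One would therefore like to know how little algebraic structure beyond linearity is needed to leave that part. Finite groups give a precise form to this question.

\subsection{Groups and Entropy}
Take subgroups $G_1,\dots,G_n$ of a finite group $G$ and put $G_\alpha=\bigcap_{i\in\alpha}G_i$. If $X_i$ is the left coset of $G_i$ containing a uniformly random element of $G$, then $h_\alpha=\log(|G|/|G_\alpha|)$. Chan and Yeung \cite{CY} proved that these vectors generate the closed convex cone $\ov{\Gamma_n^*}$. Their proof uses large symmetric groups, so it does not tell us what can be done with groups that are nearly abelian.

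\subsection{The Ingleton Inequality}
For $n=4$, the inequality that Ingleton \cite{Ing} proved for ranks of subspaces reads, in terms of subgroups,
\begin{equation}\label{eq:ing}
|G_1||G_2||G_{34}||G_{123}||G_{124}|\geq|G_{12}||G_{13}||G_{14}||G_{23}||G_{24}|.
\end{equation}
We denote its two sides by $LHS$ and $RHS$, and call $r=RHS/LHS$ the \emph{Ingleton ratio}. A group \emph{violates Ingleton} if $r>1$ for some four of its subgroups.

Abelian groups never do \cite{Chan}. Mao and Hassibi \cite{MH} showed that the smallest violating group is $S_5$, and that $PGL(2,p)$ attains $r=4(p-1)/(3p)$ for primes $p\geq5$. With Thill they extended this to other linear groups and to certain $2$-transitive groups \cite{MTH}. Boston and Nan \cite{BN12,BN20} found stronger violations, as well as solvable examples such as $A_4\times A_4$. The closest work to ours is that of Craven \cite{Craven}, who obtained supersolvable examples by extending a Heisenberg group of order $p^3$ by a cyclic group of order $p-1$.

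For nilpotent groups the known results all point the other way. Stancu and Oggier \cite{SO} claimed that they always satisfy (\ref{eq:ing}), but the proof has a gap (see \cite{Paa,Craven}). Paajanen \cite{Paa} proved (\ref{eq:ing}) for $p$-groups of class less than $p$, using the Lazard correspondence, and expected it to hold for all nilpotent groups. Craven verified it for nilpotent groups of order less than $1024$ and for groups of odd order up to $2000$. He left the nilpotent case open, and asked whether any group of odd order violates Ingleton.

\subsection{Discussion}
This leaves three questions.
\begin{enumerate}
\item Can a nilpotent group violate Ingleton? For which primes $p$ can a $p$-group do so?
\item Can a group of odd order violate Ingleton?
\item If nilpotent violations exist, what is their least nilpotency class?
\end{enumerate}

We answer all three. For \emph{every} prime $p$ we construct a group of order $p^{2p^3+5}$ and class at most $3p-2$ with Ingleton ratio $p$. This settles the first two questions, and shows that the statement claimed in \cite{SO} for nilpotent groups is false. We also prove that \emph{no} finite nilpotent group of class at most $3$ violates Ingleton. Taking $p=2$, the answer to the third question is therefore $4$. More generally, if $\kappa(p)$ is the least class of a violating $p$-group, then our results and Paajanen's give
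\begin{equation}\label{eq:kappa}
\max(p,4)\leq\kappa(p)\leq3p-2.
\end{equation}
We do not determine $\kappa(p)$ exactly for odd $p$.

The result on class $3$ is proved in Section~\ref{sec:neg}. The constructions, in Sections~\ref{sec:wr} and~\ref{sec:ex}, can be read independently of it. None of our proofs relies on a computer.

\section{Notation}
Standard notation is collected below.

\noindent
\begin{tabular}{lcp{0.72\textwidth}}
$x^g$, $H^g$ &:& the conjugates $g^{-1}xg$ and $g^{-1}Hg$.\\
$[x,g]$ &:& the commutator $x^{-1}x^g$.\\
$HL$ &:& the set $\{hl:h\in H,\ l\in L\}$.\\
$\gamma_i$ &:& the lower central series of $G$: $\gamma_1=G$, $\gamma_{i+1}=[\gamma_i,G]$. The group is nilpotent of class at most $i$ if $\gamma_{i+1}=1$.\\
$D\wr K$ &:& the wreath product $D^K\rtimes K$, in which $K$ permutes the coordinates of the base group $D^K$ by left translation.\\
$\ell(H)$ &:& $\log_p|H|$, for a finite $p$-group $H$.\\
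$\f_p$, $\ov{\f}_p$ &:& the field with $p$ elements, and its algebraic closure.\\
$\binom{x}{\mu}$ &:& the product $\prod_j\binom{x_j}{\mu_j}$, a polynomial of degree $|\mu|=\sum_j\mu_j$.
\end{tabular}

\section{Some Negative Conditions}\label{sec:neg}
Any one of the following conditions implies (\ref{eq:ing}). The first two are known.

\begin{condition}\label{c:perm}
$G_1G_2=G_2G_1$ \cite{MH}.
\end{condition}
\begin{condition}\label{c:laz}
$G$ is a $p$-group of class less than $p$ \cite{Paa}.
\end{condition}
\begin{condition}\label{c:three}
$G$ is nilpotent of class at most $3$.
\end{condition}

The rest of this section proves that Condition~\ref{c:three} suffices. A finite nilpotent group and all its subgroups are the direct products of their Sylow subgroups, and $r$ is multiplicative over this decomposition. So we may assume that $G$ is a $p$-group. The new cases are $p=2$ and $p=3$, though the proof works for all $p$.

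The argument is modeled on the abelian case. Consider the system
\begin{equation}\label{eq:sys}
c=a_1b_1=a_2b_2,\qquad c\in G_{12},\quad a_i\in G_{i3},\quad b_i\in G_{i4}.
\end{equation}
A solution gives an element $a_2^{-1}a_1=b_2b_1^{-1}$ of $G_{34}$, and each element of $G_{34}$ comes from at most $|G_{123}||G_{124}|$ solutions. If $G$ is abelian, there are at least $RHS/(|G_1||G_2|)$ solutions, and (\ref{eq:ing}) follows. In class $3$ the system is cubic, and may have too few solutions. We shall therefore pass to an algebraically closed field and count equations instead.

\subsection{Cubic Maps and Witt Vectors}
Let $W$ be the ring of Witt vectors over $\ov{\f}_p$. We use the following facts \cite[Ch.~II]{Serre}. It is a discrete valuation ring of characteristic $0$ with maximal ideal $pW$. Its elements are sequences $\xi=(\xi_0,\xi_1,\dots)$ over $\ov{\f}_p$, and each coordinate of a sum or product is a polynomial in the coordinates of the operands. Two elements are congruent modulo $p^j$ exactly when their first $j$ coordinates agree. The map $\sigma\xi=(\xi_0^p,\xi_1^p,\dots)$ is a ring automorphism, and $\sigma\xi\equiv\xi^p\pmod p$.

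For an abelian group $A$ put $A_W=A\otimes_\z W$, with $\sigma$ acting on the second factor. Since $W$ is torsion-free, this operation preserves inclusions, kernels and finite intersections.

Let $R\cong\z^m$ be a lattice and $A$ a finite abelian $p$-group. A map $F:R\to A$ with $F(0)=0$ is \emph{cubic} if all its fourth differences vanish, and \emph{quadratic} if all its third differences vanish. By Newton's formula, a cubic map has a unique expansion
\[
F(x)=\sum_{1\leq|\mu|\leq3}\binom{x}{\mu}a_\mu,\qquad a_\mu\in A,
\]
and a quadratic map involves only $|\mu|\leq2$. Thus the cubic maps form the group $A\otimes I(R)$, where $I(R)$ consists of the rational polynomials of degree at most $3$ that vanish at $0$ and take integer values on $R$.

We cannot simply evaluate $f\in I(R)$ on $R_W$, because $(\xi^p-\xi)/p$ need not lie in $W$. However, $(\xi^p-\sigma\xi)/p$ does; up to sign it is the $p$-derivation of Joyal \cite{Joyal}. This suggests inserting powers of $\sigma$. Split $f$ into homogeneous parts $f_1+f_2+f_3$, and for $x\in R_W$ define
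\begin{align*}
p\text{ odd}:\quad f^\sharp(x)&=f_1(\sigma x)+f_3(x), & f^\flat(x)&=f_2(x),\\
p=2:\quad f^\sharp(x)&=f_1(\sigma^2x)+f_2(\sigma x)+\partial f_3(x), & f^\flat(x)&=\partial f_2(x),
\end{align*}
where $\partial g(x)=\sum_j\sigma(x_j)\frac{\partial g}{\partial x_j}(x)$. Both operations are additive in $f$ and commute with integer linear substitutions. For $q=q_1+q_2$ the definitions give
\begin{equation}\label{eq:prod}
(qx_j)^\sharp=
\begin{cases}
x_j\,q^\flat & \text{if $p$ is odd},\\
x_j\,q^\flat+\sigma(x_j)\,\sigma^{-1}(q^\sharp) & \text{if $p=2$}.
\end{cases}
\end{equation}

We claim that $f^\sharp$ takes values in $W$ for all $f\in I(R)$, and that $q^\flat$ does for all $q\in I(R)$ of degree at most $2$. Only those $\binom{x}{\mu}$ with a denominator divisible by $p$ need checking. There are none for $p\geq5$. For $p=3$ we have $\binom{x_j}{3}^\sharp=(x_j^3+2\sigma x_j)/6\in W$. For $p=2$,
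\[
\binom{x_j}{2}^\sharp=\sigma\Big(\frac{x_j^2-\sigma x_j}{2}\Big)\in W,\qquad
\binom{x_j}{2}^\flat=x_j\,\sigma x_j\in W.
\]
The cases with $|\mu|=3$ then follow from (\ref{eq:prod}) and $3\binom{x_j}{3}=\binom{x_j}{2}(x_j-2)$.

So a cubic map $F$ yields a map $F^\sharp=\sum_\mu a_\mu\otimes\binom{x}{\mu}^\sharp$ from $R_W$ to $A_W$. In the same way a quadratic map $Q$ yields $Q^\flat$. These maps vanish at $0$ and have the following properties.
\begin{itemize}
\item[(P1)] Both operations are additive. They commute with homomorphisms $A\to A'$ and with restriction to sublattices.
\item[(P2)] If $F$ is a homomorphism and $A_0\leq A$, then $F^\sharp(x)\in(A_0)_W$ if and only if $x\in(F^{-1}A_0)_W$.
\item[(P3)] Let $Q:R\to M$ be quadratic, let $L:M\times R\to A$ be biadditive, and put $F(x)=L(Q(x),x)$. If $Q^\sharp(x)=Q^\flat(x)=0$, then $F^\sharp(x)=0$.
\end{itemize}
Property (P1) is inherited from $I(R)$. For (P2), note that $F^\sharp$ is $F\otimes1$ composed with a power of $\sigma$. For (P3), write $F=\sum_jx_jL_j(Q)$, where $L_j=L(\cdot,e_j)$ and $e_j$ is the $j$th basis vector, and apply (\ref{eq:prod}) to each term in the expansion of $Q$.

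From now on $R=\z^m$. By an \emph{equation} we mean the vanishing of one polynomial over $\ov{\f}_p$ in finitely many Witt coordinates of $x\in W^m$. Reading congruences as such equations is a classical device \cite{Greenberg}.

\begin{lemma}\label{l:cost}
Let $R'\leq R$ have finite index, let $F:R'\to A$ be cubic, and let $A_0\leq A$. Suppose that $X\subseteq R'_W$ and $F^\sharp(X)\subseteq(A_0)_W$. Then $\{x\in X:F^\sharp(x)=0\}$ is cut out of $X$ by $\ell(A_0)$ equations. The same holds for $F^\flat$ when $F$ is quadratic.
\end{lemma}
\begin{IEEEproof}
We use induction on $|A_0|$, the case $A_0=0$ being trivial. A character of order $p$ of $A_0$ extends to a homomorphism $\chi:A\to\z/p^j\z$ for some $j$. Then $A_1=A_0\cap\ker\chi$ has index $p$ in $A_0$. Choose $f\in I(R')$ with $\chi F=f\bmod p^j$. For $x\in X$ we have $f^\sharp(x)\in p^{j-1}W$, and $F^\sharp(x)\in(A_1)_W$ exactly when $f^\sharp(x)\in p^jW$.

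For large $s$, the function $p^sf^\sharp$ is a polynomial over $W$ in the entries of $x$, $\sigma x$ and $\sigma^2x$. Its Witt coordinates are therefore polynomials in those of $x$. On $X$, the condition $F^\sharp(x)\in(A_1)_W$ says that the coordinate with index $s+j-1$ vanishes. This is one equation, and we continue with $A_1$. The proof for $F^\flat$ is identical.
\end{IEEEproof}

\subsection{Word Maps in Class Three}
Let $G$ be a $p$-group of class at most $3$, and put $N=\gamma_2$ and $Z=\gamma_3$. Then $Z$ is central, and $N$ is abelian because $[N,N]\leq\gamma_4$. We write $N$ additively. A bar denotes the image in $\ov G=G/N$, and $N_\alpha=G_\alpha\cap N$, so that $\ell(G_\alpha)=\ell(\ov{G_\alpha})+\ell(N_\alpha)$. The commutator $[\nu,g]=\nu^g-\nu$ defines a biadditive map $N\times\ov G\to Z$.

A \emph{word map} $w:R\to G$ is a pointwise product of maps $x\mapsto g^{\lambda(x)}$, with $g\in G$ and $\lambda:R\to\z$ linear. Its image $\ov w$ is a homomorphism. Define differences by $\Delta_yw(x)=w(x+y)w(x)^{-1}$. The Lazard--Leibman theorem \cite[Prop.~6.2]{GT} states that the maps $R\to G$ whose $i$th differences lie in $\gamma_i$ for every $i\geq1$ form a group under pointwise multiplication. This group contains all word maps. Consequently, \emph{a word map that takes values in $N$ on a sublattice is cubic there, and is quadratic modulo $Z$}. This justifies every use of $\sharp$ and $\flat$ below.

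\begin{lemma}\label{l:two}
Let $H,H'\leq G$ and $N_0=(H\cap N)+(H'\cap N)$. Let $w$ and $w'$ be word maps with values in $H$ and $H'$, such that $\ov w=\ov{w'}$ on a sublattice $R'$. Define $F:R'\to N$ by $F=w'^{-1}w$.
\begin{itemize}
\item[(a)] $F$ is a homomorphism modulo $N_0+Z$. Let $R''$ be its kernel, and let $N^*$ be the subgroup $N_0+Z+F(R')$.
\item[(b)] $[N^*,\ov w(R'')]\subseteq N_0$.
\item[(c)] If $x\in R'_W$ and $F^\sharp(x)\in(N_0)_W$, then $\ov w^{\,\sharp}(x)\in(\ov{H\cap H'})_W$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
For $x,y\in R'$ we have $w(x+y)\in w(x)w(y)(H\cap N)$, and similarly for $w'$. Hence
\begin{equation}\label{eq:cocycle}
F(x+y)\equiv w'(y)^{-1}F(x)w(y)=F(x)+F(y)+[F(x),\ov w(y)]\pmod{N_0}.
\end{equation}
This proves (a). Each $\ov w(y)$ has a representative in $H$ and one in $H'$, so
\begin{equation}\label{eq:inv}
[N_0+Z,\ov w(R')]\subseteq N_0.
\end{equation}
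Exchanging $x$ and $y$ in (\ref{eq:cocycle}) shows that $[F(x),\ov w(y)]\equiv[F(y),\ov w(x)]$ modulo $N_0$. For $y\in R''$ the latter lies in $N_0$ by (\ref{eq:inv}), and (b) follows.

By (\ref{eq:cocycle}) and (\ref{eq:inv}), $F$ is a homomorphism modulo $N_0$ on $R''$. Let $R'''$ be its kernel. If $F^\sharp(x)\in(N_0)_W$, then (P1) and (P2) give first $x\in R''_W$ and then $x\in R'''_W$. For $y\in R'''$ we can write $w'(y)^{-1}w(y)=\nu'\nu^{-1}$ with $\nu\in H\cap N$ and $\nu'\in H'\cap N$, and then $w(y)\nu=w'(y)\nu'\in H\cap H'$. Thus $\ov w(R''')\subseteq\ov{H\cap H'}$, and (P2) gives (c).
\end{IEEEproof}

\subsection{Counting the Equations}
\begin{IEEEproof}[Proof that Condition~\ref{c:three} implies (\ref{eq:ing})]
Let $T$ be the set of all
\[
(c,a_1,b_1,a_2,b_2)\in G_{12}\times G_{13}\times G_{14}\times G_{23}\times G_{24}
\]
that solve (\ref{eq:sys}) modulo $N$. It is the kernel of a homomorphism into $\ov{G_1}\times\ov{G_2}$, so $|T|\geq RHS/(|\ov{G_1}||\ov{G_2}|)$. It therefore suffices to prove
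\begin{equation}\label{eq:goal}
\ell(T)\leq E,\qquad\text{where }E=\ell(N_1)+\ell(N_2)+\ell(G_{34})+\ell(G_{123})+\ell(G_{124}).
\end{equation}

The groups $T_N=T\cap N^5$ and $\ov T=T/T_N$ are abelian. Choose generators $t_1,\dots,t_{m_1}$ of $T$ and generators $t_{m_1+1},\dots,t_m$ of $T_N$, where $m=m_1+m_2$. Define $t:R\to T$ by $t(x)=t_1^{x_1}\cdots t_m^{x_m}$. We denote its five components again by $c,a_1,b_1,a_2,b_2$. They are word maps, and so are
\[
\beta_i=a_i^{-1}cb_i^{-1}\in N_i\quad(i=1,2),\qquad u=a_2^{-1}a_1\in G_3,\qquad v=b_2b_1^{-1}\in G_4.
\]
From $a_1\beta_1b_1=a_2\beta_2b_2$ we get $u\beta_1=\beta_2v$. Hence $\ov u=\ov v$, and
\begin{equation}\label{eq:key}
F:=v^{-1}u=\beta_2-\beta_1+[\beta_2,\ov u].
\end{equation}
Starting with $X=W^m$, we now impose $E$ equations in three steps. At each stage $X$ denotes the current solution set. It always contains $0$.

\emph{Step 1: $\ell(N_1)+\ell(N_2)$ equations.}
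Apply Lemma~\ref{l:two} on $R$ to $(H,H',w,w')=(G_3,G_4,u,v)$. Here $N_0=N_3+N_4$. Let $N^*$ be as in that lemma, and write $R_1$ for the kernel of $F$ modulo $N_0+Z$. Put
\[
A=\{(\nu_1,\nu_2)\in N_1\times N_2:\nu_2-\nu_1\in N^*\},\qquad M=(N_2+N^*)/N^*.
\]
The group $A$ is the kernel of a homomorphism $N_1\times N_2\to N/N^*$ whose image contains $M$. So $\ell(A)+\ell(M)\leq\ell(N_1)+\ell(N_2)$.

By (\ref{eq:key}), the cubic map $\beta=(\beta_1,\beta_2)$ takes values in $A$. The map $Q=\beta_2\bmod N^*$ takes values in $M$, and it is quadratic since $Z\leq N^*$. We impose
\[
\beta^\sharp(x)=0,\qquad Q^\flat(x)=0.
\]
By Lemma~\ref{l:cost} this takes at most $\ell(N_1)+\ell(N_2)$ equations. By (P1), $Q^\sharp$ also vanishes on $X$.

Modulo $N_0+Z$ we have $F\equiv\beta_2-\beta_1$, so $X\subseteq(R_1)_W$ by (P2). By Lemma~\ref{l:two}(b), the formula $L(\nu+N^*,x)=[\nu,\ov u(x)]+N_0$ defines a biadditive map $M\times R_1\to N/N_0$. On $R_1$, (\ref{eq:key}) becomes
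\[
F(x)\equiv\beta_2(x)-\beta_1(x)+L(Q(x),x)\pmod{N_0}.
\]
Now (P3) gives $F^\sharp(X)\subseteq(N_0)_W$, and Lemma~\ref{l:two}(c) gives $\ov u^{\,\sharp}(X)\subseteq(\ov{G_{34}})_W$.

\emph{Step 2: $\ell(G_{34})$ equations.}
By Lemma~\ref{l:cost} we can impose $\ov u^{\,\sharp}=0$ with $\ell(\ov{G_{34}})$ equations. Then $X\subseteq(R_2)_W$, where $R_2=\ker\ov u$. On $R_2$ we have $u\in N_3$, $v\in N_4$ and $u-v=\beta_2-\beta_1$. So on $X$,
\[
u^\sharp=v^\sharp\in(N_3)_W\cap(N_4)_W=(N_{34})_W.
\]
With $\ell(N_{34})$ more equations we impose $u^\sharp=v^\sharp=0$.

\emph{Step 3: $\ell(G_{123})+\ell(G_{124})$ equations.}
Apply Lemma~\ref{l:two}(c) on $R_2$ to $(G_{13},G_{23},a_1,a_2)$ and to $(G_{14},G_{24},b_1^{-1},b_2^{-1})$. The map $w'^{-1}w$ is $u$ in the first case and $v$ in the second. We find that
\[
\ov{a_1}^{\,\sharp}(X)\subseteq(\ov{G_{123}})_W,\qquad \ov{b_1}^{\,\sharp}(X)\subseteq(\ov{G_{124}})_W.
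\]
We make both maps vanish, using $\ell(\ov{G_{123}})+\ell(\ov{G_{124}})$ equations. Then $X\subseteq(R_3)_W$, where $R_3=R_2\cap\ker\ov{a_1}\cap\ker\ov{b_1}=\ker\ov t$. On $R_3$ all five components of $t$ lie in $N$, and
\[
u=a_1-a_2,\qquad v=b_2-b_1,\qquad \beta_1=c-a_1-b_1.
\]
Hence $a_1^\sharp=a_2^\sharp\in(N_{123})_W$ and $b_1^\sharp=b_2^\sharp\in(N_{124})_W$ on $X$. With $\ell(N_{123})+\ell(N_{124})$ more equations these vanish, and then so does $c^\sharp$.

\emph{Step 4: the lower bound on $E$.}
We have a set $X\subseteq(R_3)_W$, defined by at most $E$ equations, on which $t^\sharp=0$. Write $x=(x',x'')$ according to $R=\z^{m_1}\oplus\z^{m_2}$. Then $R_3=\Lambda_1\oplus\z^{m_2}$, where $\Lambda_1$ has index $|\ov T|$ in $\z^{m_1}$. The restriction of $t$ to $0\oplus\z^{m_2}$ is a homomorphism onto $T_N$, whose kernel $\Lambda_2$ has index $|T_N|$. Take $s$ so large that $p^sR\leq\Lambda_1\oplus\Lambda_2$ and our equations involve only the first $s$ Witt coordinates of each $x_j$. Then $X+p^sW^m=X$.

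On $X$ we have $x'\in(\Lambda_1)_W$. So by Lemma~\ref{l:cost}, applied to the homomorphism $x\mapsto x'\bmod p^s$, imposing $x'\equiv0\pmod{p^s}$ takes $sm_1-\ell(\ov T)$ equations. If $(x',x'')$ is one of the remaining points, then so is $(0,x'')$, and $t^\sharp(0,x'')=0$ gives $x''\in(\Lambda_2)_W$ by (P2). So imposing $x''\equiv0\pmod{p^s}$ takes $sm_2-\ell(T_N)$ further equations.

The solution set is now $p^sW^m$, and we have used at most $E+sm-\ell(T)$ equations. Set all Witt coordinates after the first $s$ equal to zero. We obtain polynomials in $sm$ variables over $\ov{\f}_p$ whose only common zero is the origin. By the Nullstellensatz and Krull's height theorem, there must be at least $sm$ of them. Hence $E\geq\ell(T)$, which is (\ref{eq:goal}).
\end{IEEEproof}

\begin{remark}
The extra condition $Q^\flat=0$ in Step~1 serves only to remove the commutator in (\ref{eq:key}). We can afford it because $\beta_1$ and $\beta_2$ agree modulo $N^*$, which saves at least $\ell(M)$ of the equations expressing $\beta_1^\sharp=\beta_2^\sharp=0$.
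\end{remark}

\section{A Wreath Product Violation and Its Structure}\label{sec:wr}
Let $D$ be any finite group with subgroups $D_1,D_2$ such that $D_1D_2\neq D_2D_1$. These two sets have the same size, so we can choose $e\in D_1$ and $f\in D_2$ with $fe^{-1}\notin D_1D_2$. In particular $f\notin D_1$ and $e\notin D_2$. Put $D_3=D_1^f$ and $D_4=D_2^e$, and let $r_D$ be the Ingleton ratio of $D_1,\dots,D_4$. We show how to multiply this ratio by an arbitrary positive integer $k$.

Let $K$ be any group of order $k$, and let $G=D\wr K$. For $d\in D$, let $\hat d\in D^K$ have entry $d$ at the identity of $K$ and entry $1$ elsewhere. Define
\begin{equation}\label{eq:wr}
G_1=D_1\wr K,\qquad G_2=D_2\wr K,\qquad G_3=G_1^{\hat f},\qquad G_4=G_2^{\hat e}.
\end{equation}

Clearly $G_{12}=D_{12}\wr K$. Since $\hat f\in G_2$ and $\hat e\in G_1$, we have $G_{23}=G_{12}^{\hat f}$ and $G_{14}=G_{12}^{\hat e}$. Thus
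\[
|G_{12}|=|G_{23}|=|G_{14}|=k|D_{12}|^k.
\]
In the same way $|D_{12}|=|D_{23}|=|D_{14}|$.

For the other intersections we claim that, whenever $H,L\leq D$ and $d\notin HL$,
\begin{equation}\label{eq:base}
(H\wr K)^{\hat d}\cap(L\wr K)=(H^d\cap L)\times(H\cap L)^{k-1}\leq D^K.
\end{equation}
Indeed, let $h\in H^K$ and $1\neq\tau\in K$. Then $(h\tau)^{\hat d}=\hat d^{-1}h(\tau\hat d\tau^{-1})\cdot\tau$, and $\tau\hat d\tau^{-1}$ is supported at the coordinate $\tau$. The base component of $(h\tau)^{\hat d}$ therefore has entry $d^{-1}h(1)$ at the identity. This entry is not in $L$, because $d\notin HL$. So the intersection lies in $D^K$, where it is computed one coordinate at a time.

We apply (\ref{eq:base}) with $(H,L,d)$ equal to $(D_1,D_1,f)$, $(D_2,D_2,e)$ and $(D_1,D_2,fe^{-1})$, and in the last case conjugate by $\hat e$. This gives
\[
G_{13}=D_{13}\times D_1^{k-1},\qquad G_{24}=D_{24}\times D_2^{k-1},\qquad G_{34}=D_{34}\times D_{12}^{k-1}.
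\]
Intersecting the first two with $G_2$ and $G_1$ respectively, we get
\[
G_{123}=D_{123}\times D_{12}^{k-1},\qquad G_{124}=D_{124}\times D_{12}^{k-1}.
\]

Now compare (\ref{eq:ing}) for $G$ with (\ref{eq:ing}) for $D$. Both sides acquire the factor $(|D_1||D_2||D_{12}|^3)^{k-1}$. In addition, $LHS$ acquires $k^2$ from $G_1,G_2$, while $RHS$ acquires $k^3$ from $G_{12},G_{23},G_{14}$. Therefore
\begin{equation}\label{eq:ratio}
r=|K|\,r_D,
\end{equation}
and $D\wr K$ violates Ingleton for every group $K$ of order greater than $1/r_D$.

In particular, let $D$ be the Heisenberg group, that is, $\f_p^3$ with the product
\[
(a,b,z)(a',b',z')=(a+a',\,b+b',\,z+z'+ab').
\]
Take $e=(1,0,0)$, $f=(0,1,0)$, $D_1=\langle e\rangle$ and $D_2=\langle f\rangle$. Then $D_3=\langle(1,0,1)\rangle$ and $D_4=\langle(0,1,-1)\rangle$. These are four distinct subgroups of order $p$, so $r_D=1/p^2$. If $|K|=p^3$, then $D\wr K$ is a $p$-group with $r=p$.

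\begin{remark}
If $D_1D_2=D_2D_1$, then $(D_1\wr K)(D_2\wr K)$ is a subgroup, and Condition~\ref{c:perm} rules out a violation for every choice of $G_3$ and $G_4$. So the hypothesis on $D_1,D_2$ is also necessary.
\end{remark}

\begin{remark}
In the Heisenberg example, the equation $c=a_1b_1$ of (\ref{eq:sys}) has only the trivial solution, although $|G_{12}||G_{13}||G_{14}|>|G_1|$. This is the triple product property of Cohn and Umans \cite{CU}, whose examples for matrix multiplication guided our construction.
\end{remark}

\section{Explicit Violation Construction with Class at Most $3p-2$}\label{sec:ex}
We now lower the class by passing to a subgroup of a quotient of $D\wr K$, where $D$ is the Heisenberg group and $K=(\f_p^3,+)$.

Let $V$ be the ring of all functions $K\to\f_p$, on which $\tau\in K$ acts by $(\tau a)(x)=a(x-\tau)$. Then $D\wr K$ consists of the tuples $(a,b,z;\tau)\in V^3\times K$, with
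\[
(a,b,z;\tau)(a',b',z';\tau')=(a+\tau a',\ b+\tau b',\ z+\tau z'+a\cdot\tau b';\ \tau+\tau').
\]
Let $V_j$ be the space of polynomial functions of degree at most $j$, with $V_j=0$ for $j<0$. Then $V_iV_j\subseteq V_{i+j}$, and $\tau a-a\in V_{j-1}$ for $a\in V_j$. The monomials with all exponents below $p$ form a basis of $V$. So, putting $d=3(p-1)$,
\[
V_d=V,\qquad \dim V_{d-1}=p^3-1,\qquad \dim V_{d-2}=p^3-4.
\]
The indicator function of $\tau$ is $\delta_\tau=\prod_{i=1}^3\big(1-(x_i-\tau_i)^{p-1}\big)$, which has degree $d$. Expanding the product gives
\begin{equation}\label{eq:delta}
\delta_\tau-\delta_0\equiv-\sum_{i=1}^3\tau_i\,\frac{(x_1x_2x_3)^{p-1}}{x_i}\pmod{V_{d-2}}.
\end{equation}
Thus $\delta_\tau-\delta_0$ always lies in $V_{d-1}$, and it lies in $V_{d-2}$ only when $\tau=0$.

The elements $(0,0,z;0)$ with $z\in V_{d-2}$ form a normal subgroup of $D\wr K$. Let $\hat G$ be the quotient, and put
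\[
G=\{(a,b,z;\tau):\ a,b\in V_{d-1},\ z\in V/V_{d-2},\ \tau\in K\}.
\]
This is a normal subgroup of $\hat G$, being the kernel of the homomorphism that records $a$ and $b$ modulo $V_{d-1}$. Its order is $p^{2(p^3-1)+4+3}=p^{2p^3+5}$.

To bound its class, let $P_i$ for $i\geq1$ be the subgroup of all $(a,b,z;0)\in G$ with $a,b\in V_{d-i}$ and with $z$ represented in $V_{2d-i}$. Then $G=P_1\rtimes K$. For $g=(a,b,z;0)\in P_i$, $g'=(a',b',z';0)\in P_1$ and $\tau\in K$ we calculate
\begin{align*}
[g,g']&=(0,\ 0,\ ab'-a'b;\ 0),\\
g^{-1}\tau g\tau^{-1}&=(\tau a-a,\ \tau b-b,\ \tau z-z-a(\tau b-b);\ 0).
\end{align*}
Both lie in $P_{i+1}$. So each $P_i$ is normal in $G$, and $[P_i,G]\leq P_{i+1}$. Since $K$ is abelian, so is $G/P_2$, and hence $\gamma_i\leq P_i$ for all $i\geq2$. As $P_{d+2}=1$, the class of $G$ is at most $d+1=3p-2$.

Following (\ref{eq:wr}), let $\hat e=(\delta_0,0,0;0)$ and $\hat f=(0,\delta_0,0;0)$ in $\hat G$. With $a,b$ ranging over $V_{d-1}$ and $\tau$ over $K$, our four subgroups of $G$ are
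\begin{align*}
G_1&=\{(a,0,0;\tau)\}, & G_3=G_1^{\hat f}&=\{(a,\ \delta_\tau-\delta_0,\ a(\tau)\delta_\tau;\ \tau)\},\\
G_2&=\{(0,b,0;\tau)\}, & G_4=G_2^{\hat e}&=\{(\delta_\tau-\delta_0,\ b,\ -b(0)\delta_0;\ \tau)\}.
\end{align*}
Each has order $p^{p^3+2}$. Comparing entries, and using $\delta_0\notin V_{d-2}$, we obtain
\[
\begin{array}{ll}
G_{12}=\{(0,0,0;\tau)\}, & |G_{12}|=p^3,\\
G_{23}=\{(0,\delta_\tau-\delta_0,0;\tau)\}, & |G_{23}|=p^3,\\
G_{14}=\{(\delta_\tau-\delta_0,0,0;\tau)\}, & |G_{14}|=p^3,\\
G_{13}=\{(a,0,0;0):a(0)=0\},\qquad & |G_{13}|=p^{p^3-2},\\
G_{24}=\{(0,b,0;0):b(0)=0\}, & |G_{24}|=p^{p^3-2}.
\end{array}
\]
It follows that $G_{123}=G_{124}=1$. An element of $G_{34}$ has $a=b=\delta_\tau-\delta_0$. If $\tau\neq0$, then $a(\tau)=1$ and $b(0)=-1$, so equality of the third entries requires $\delta_\tau\equiv\delta_0$ modulo $V_{d-2}$. This contradicts (\ref{eq:delta}), and so $G_{34}=1$.

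Substituting into (\ref{eq:ing}), we find
\[
LHS=p^{2p^3+4},\qquad RHS=p^{2p^3+5}.
\]
Hence $G$ violates Ingleton with $r=p$, for every prime $p$. For $p=2$ it has order $2^{21}$, and by Condition~\ref{c:three} its class is exactly $4$. This completes the proof of (\ref{eq:kappa}).

\begin{remark}
Direct powers preserve the class and multiply the ratio. So there are arbitrarily large $2$-groups $G$ of class $4$ with $r=|G|^{1/21}$, whereas the ratios in \cite{MH} stay below $4/3$. The Ingleton score $\log r/\log(|G|/|G_{1234}|)$ of these examples is $1/21\approx0.0476$, compared with $0.0135$ for $S_5$. It does not reach the score $0.0925$ known for unrestricted distributions \cite{BN20}.
\end{remark}

\section{Conclusion}
The Ingleton inequality holds in all finite nilpotent groups of class at most $3$, and fails in class $4$. It also fails in $p$-groups for every prime $p$, and hence in groups of odd order. Three problems remain. For odd $p$, we do not know whether the upper bound $3p-2$ in (\ref{eq:kappa}) is the true value. The order of the smallest nilpotent violator is only known to lie between $2^{10}$ \cite{Craven} and $2^{21}$. Lastly, now that $p$-groups are known to leave the Ingleton region, one may ask whether they generate all of $\ov{\Gamma_n^*}$.

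\end{document}
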